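\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Nonlinear damping near the boundary]{Uniform and slow decay of waves under nonlinear damping near the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

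\begin{abstract}
We consider the wave equation on a bounded domain in $\R^d$, $d\ge2$, with a damping term $a(x)g(u_t)$, where $g$ is odd and monotone and $a$ is strictly positive near the boundary. We prove that finite energy solutions decay uniformly for all such $a$ if and only if $g$ grows linearly at infinity. If $d\in\{2,3\}$, the coefficient $a$ jumps across a sphere, and $g$ grows like $s^p$, then uniform decay holds if and only if $p\le\frac{d+5}{d+1}$. In particular, quadratic drag is critical in three dimensions, and it yields the rate $t^{-2}$ without extra regularity of the data. The decay result rests on an observability estimate for forces which are not square integrable. The counterexamples come from almost conserved linear functionals.
\end{abstract}

\maketitle

\section{Introduction}

Friction near the boundary of a bounded domain drains the energy of the waves inside. If the friction law is linear for large velocities, the decay is uniform on bounded sets of the energy space. Many laws grow faster, quadratic drag being the standard example. We show that for such laws the location of the damping no longer guarantees uniform decay, and we find the critical growth in the model case of a spherical undamped cavity.

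The equation under study is
\begin{equation}\label{eq:wave}
\begin{aligned}
u_{tt}-\Delta u+a(x)g(u_t)&=0, && t\ge0,\ x\in\Omega,\\
u&=0, && t\ge0,\ x\in\partial\Omega,
\end{aligned}
\end{equation}
with data in $X=H^1_0(\Omega)\times L^2(\Omega)$. Here $g$ is monotone, and $a\ge0$ is bounded and strictly positive on a collar at $\partial\Omega$. Suppose that $g(s)$ grows like $s^p$ with $p>1$, and let $q=p+1$. The dissipation then bounds $u_t$ in $L^q$ on the damping region, but it bounds the force $f=ag(u_t)$ only in $L^{q'}$. Morawetz multipliers produce the product $f\,x\cdot\nabla u$, which the energy does not control. Comparison with the undamped equation requires $f\in L^1_tL^2_x$ and fails for the same reason.

\smallskip

For linear $g$, exponential decay is classical, see \cite{BLR}, \cite{Ha89}, \cite{Li88} and \cite{Zu90}. For laws of linear growth at infinity there is a detailed theory of uniform rates, which are determined by the behavior of $g$ at $0$. We refer to \cite{Al05}, \cite{LT93} and \cite{Ma99}. If $a$ is strictly positive on all of $\Omega$, no Morawetz multiplier is needed, and uniform decay holds for $(d-2)p\le d+2$. See \cite{HZ88}, and \cite{HT22} for the history and for larger $p$.

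Localized damping with superlinear growth was treated in \cite{Na96} and \cite{Te98}, and later in \cite{LT06} and \cite{CDGO}. The rates in these papers need regular data or bounds in norms stronger than the energy, see for instance Section~5.2 of \cite{CDGO}. They leave open whether this is a feature of the equation or of the method. The recent one-dimensional decay theorems in \cite{CKMM} also assume linear growth. On the negative side, slowly decaying finite energy solutions were constructed in \cite{VM00} for a string with a bounded boundary feedback. For $d\ge2$, $1<p$ and $(d-2)p\le d+2$, we know of neither a proof of uniform decay nor a counterexample when $a$ vanishes on an open set.

\smallskip

We answer this question in two forms, both collected in Corollary~\ref{cor:main}. First, uniform decay holds for all coefficients of the above type exactly if $g$ grows linearly. Whenever $g(s)/s$ is unbounded at infinity, Theorem~\ref{thm:slow} provides a continuous $a$ for which generic solutions violate any prescribed rate. Second, superlinear laws can stabilize uniformly for the most common coefficient, the indicator function of a collar. Let $d\in\{2,3\}$, and let $a$ vanish on a ball and be strictly positive outside of it. By Theorem~\ref{thm:decay} the decay is uniform for
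\[ p\le p_d\coloneqq\frac{d+5}{d+1}, \]
with the rates known for global damping. For $p>p_d$ uniform decay fails, and this failure occurs for every smooth cavity and every $d\ge2$. We do not know whether $p_d$ is the threshold for other cavities or for $d\ge4$.

The exponent has a simple meaning. A Gaussian pulse of frequency $\lambda$ and unit energy has amplitude $A=\lambda^{(d+1)/4}$. It thus meets the effective friction coefficient $A^{p-1}$. For $p>p_d$ this is much larger than $\lambda$, so that the damped region acts as a mirror.

Section~\ref{sec:prelim} contains the hypotheses and two tools from harmonic analysis. In Section~\ref{sec:obs} we prove a linear observability estimate for forces in $L^{q'}$. At time frequency $\tau$ we mollify on the scale $1/\tau$. Away from a layer of this width at the interface, the gradient then inherits the $L^q$-bound of the velocity, and a Rellich identity applies. The force inside the layer is handled by a dispersive bound, which produces $p_d$. Section~\ref{sec:decay} derives uniform decay. In Section~\ref{sec:slow} we construct test functions whose scalar product with every solution is almost constant in time. They are built from Gaussian beams \cite{Ra82}, or from standing waves whose nodes lie on thin absorbing sheets. The latter mechanism is known in X-ray physics as the Borrmann effect, see \cite{BC64}.

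\section{Setting and auxiliary results}\label{sec:prelim}

We write $\Box=\partial_t^2-\Delta$, $B_r=\{|x|<r\}$, and $\|\cdot\|_s$ for $L^s$-norms. The constants in $\lesssim$ and $\approx$ depend neither on the solution nor on frequencies.

\subsection*{Assumptions}
The following hypothesis is always in force.
\begin{itemize}
\item[(H)] $\Omega\subseteq\R^d$, $d\ge2$, is a bounded domain with $C^\infty$-boundary and $0\le a\in L^\infty(\Omega)$. The map $g\colon\R\to\R$ is continuous, odd and non-decreasing with $g(s)>0$ for $s>0$.
\end{itemize}
The usual condition on the coefficient is
\begin{equation}\label{eq:collar}
a\ge a_0>0\quad\text{near }\partial\Omega.
\end{equation}
We speak of a sharp interface if there is a non-empty $C^\infty$-domain $\Omega_0$ with $\ol{\Omega_0}\subseteq\Omega$ and
\begin{equation}\label{eq:interface}
a=0\ \text{ on }\Omega_0,\qquad a\ge a_0>0\ \text{ on }\omega\coloneqq\Omega\setminus\ol{\Omega_0}.
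\end{equation}
Growth of order $p\ge1$ means that
\begin{equation}\label{eq:growth}
g(s)\approx s^p\quad\text{for }s\ge1.
\end{equation}
In this case we put $q=p+1$ and $q'=q/p$.

\subsection*{Solutions and energy}
We equip $X$ with the norm $\|(u_0,u_1)\|_X^2=\|\nabla u_0\|_2^2+\|u_1\|_2^2$. Problem \eqref{eq:wave} is governed by a maximal monotone operator with dense domain, and so it generates a contraction semigroup $S(\cdot)$ on $X$. See \cite{Ha81} and \cite{LT06}, and \cite{BB78} for the underlying elliptic problem. Data in the domain give \emph{strong solutions} $u\in W^{1,\infty}_tH^1_0\cap W^{2,\infty}_tL^2$. For these, $f\coloneqq ag(u_t)$ and $fu_t$ are integrable on $(0,T)\times\Omega$, and \eqref{eq:wave} can be tested with $u_t$ and with bounded functions in $H^1_0(\Omega)$. Hence the energy $\cE(t)=\|(u(t),u_t(t))\|_X^2$ satisfies
\begin{equation}\label{eq:energy}
\cE(0)-\cE(T)=2\cD,\qquad \cD\coloneqq\int_0^T\!\!\int_\Omega fu_t\dd x\dd t.
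\end{equation}
Let $f_1=\1_{\{|u_t|>1\}}f$, $f_2=f-f_1$ and $\omega_T=(0,T)\times\omega$. Under \eqref{eq:interface} and \eqref{eq:growth} we have
\begin{equation}\label{eq:diss}
\|f_1\|_{L^{q'}(\omega_T)}^{q'}+\|\1_{\{|u_t|>1\}}u_t\|_{L^q(\omega_T)}^q\lesssim\cD.
\end{equation}

We call \eqref{eq:wave} \emph{uniformly stable} if $S(t)y\to0$ as $t\to\infty$, uniformly for $y$ in bounded subsets of $X$. It has \emph{arbitrarily slow decay} if for each positive function $\gamma$ with $\gamma(t)\to0$ the data $y$ with $\limsup_{t\to\infty}\|S(t)y\|_X/\gamma(t)=\infty$ form a residual subset of $X$. The second property excludes the first.

\subsection*{The Helmholtz equation in polar coordinates}
In the rest of this section let $d\in\{2,3\}$. We fix an orthonormal basis of spherical harmonics. If $Y$ is a basis element of degree $\ell$, we set $\nu=\ell+\frac{d-2}2$ and call
\[ v(r)=r^{\frac{d-1}2}\int_{\Sp^{d-1}}u(r\vartheta)\ol{Y(\vartheta)}\dd\vartheta \]
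a \emph{mode} of $u$. The operator $P=-\Delta-\tau^2$ acts on modes as $-\partial_r^2+V$, where
\[ V(r)=(\nu^2-\tfrac14)r^{-2}-\tau^2. \]
We take $\tau\ge\tau_0$ for a sufficiently large power of two $\tau_0$, and put
\[ \kappa=|V(1)|^{1/2}+\tau^{2/3},\qquad I_\tau=[1-2/\tau,1+2/\tau]. \]
Since $\nu^2\lesssim\tau^2+|V(1)|\lesssim\kappa^3$, we have $|V|^{1/2}+\tau^{2/3}\approx\kappa$ on $I_\tau$, and $|V|\lesssim\kappa^2$ within distance $O(1/\kappa)$ of $I_\tau$. The functions
\[ H(r)=(\pi\tau r/2)^{1/2}H^{(1)}_\nu(\tau r),\qquad J(r)=\re H(r)=(\pi\tau r/2)^{1/2}J_\nu(\tau r) \]
solve $v''=Vv$. They satisfy $JH'-J'H=\ii\tau$ and $(\arg H)'=\tau/|H|^2$.

\begin{Lemma}\label{lem:bessel}
For $r\le s$ in $I_\tau$ and $i,j\in\{0,1,2\}$ we have
\[ |J^{(i)}(r)H^{(j)}(s)|\lesssim\tau\kappa^{i+j-1},\qquad \|J\|_{L^2(0,s)}|H^{(j)}(s)|\lesssim\kappa^j. \]
\end{Lemma}

\begin{proof}
For $\nu=0$ we have $\kappa\approx\tau$, and the claims follow from the asymptotics of $J_0$ and $H_0^{(1)}$. Let $\nu\ge\frac12$. Then $V$ is non-increasing, and so is $|H|$ by \S13.74 of \cite{Wa44}. Taylor's formula on $[r,r+1/\kappa]$ and $H''=VH$ therefore give
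\begin{equation}\label{eq:H'}
|H'(r)|\lesssim\kappa|H(r)|
\end{equation}
within distance $O(1/\kappa)$ of $I_\tau$. Let $r\in I_\tau$. Distinguishing whether $|V(r)|\ge\tau^{4/3}$ or not, we find
\begin{equation}\label{eq:V-lower}
|V(r)|+(\nu^2-\tfrac14)/\kappa\gtrsim\kappa^2.
\end{equation}

We claim that $|J(r)H(r)|\lesssim\tau/\kappa$. If $V(r)\le0$, then $-V\gtrsim\kappa^2$ on $[r+1/\kappa,\infty)$ by \eqref{eq:V-lower}. By Sturm's theorem $J$ has two zeros in an interval $[r,r+C/\kappa]$, on which $\arg H$ thus grows by at least $\pi$. Hence $|H|^2\lesssim\tau/\kappa$ at some point of this interval, and then also at $r$ by \eqref{eq:H'}. As $|J|\le|H|$, the claim holds in this case.

If $V(r)>0$, then $J$ is positive, increasing and convex on $(0,r]$. For $r_1=r-1/\kappa$, estimate \eqref{eq:V-lower} yields $J'(r)\ge J(r_1)\int_{r_1}^rV\gtrsim\kappa J(r_1)$. Since $J(r)\le J(r_1)+J'(r)/\kappa$, we obtain $J'(r)\gtrsim\kappa J(r)$. Using $\re(H'/H)\le0$, we conclude
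\[ \tau=|JH|\,|J'/J-H'/H|\gtrsim\kappa|JH|\quad\text{at }r. \]

The Wronskian and \eqref{eq:H'} next give $|J'H|\lesssim\tau$ on $I_\tau$. The first assertion follows from the monotonicity of $|H|$, \eqref{eq:H'} and the differential equation. The second one is then a consequence of the identity
\[ 2\tau^2\int_0^sJ^2\dd r=s\big(J'(s)^2-V(s)J(s)^2\big)-J(s)J'(s), \]
which is checked by differentiation.
\end{proof}

Let $R$ be the convolution with the fundamental solution $\Phi_\tau$ of $P$, given by $\e^{\ii\tau|x|}/(4\pi|x|)$ for $d=3$ and by $\frac\ii4H_0^{(1)}(\tau|x|)$ for $d=2$. We set $K=\frac\tau2\partial_\tau R$. On compactly supported distributions we have
\begin{equation}\label{eq:RK}
RP=PR=I,\qquad KP=PK=\tau^2R.
\end{equation}
The convolution kernel of $K$ is $\frac{\ii\tau}{8\pi}\e^{\ii\tau|x|}$ or $-\frac\ii8\tau|x|H^{(1)}_1(\tau|x|)$, respectively, so that
\begin{equation}\label{eq:K-sup}
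|\tfrac\tau2\partial_\tau\Phi_\tau(x)|\lesssim\tau^{(d-1)/2},\qquad|x|\le4.
\end{equation}
On a mode, $R$ has the symmetric kernel $\Gamma$ with $\Gamma(r,s)=\frac\ii\tau J(r)H(s)$ for $r\le s$. By scaling, $K$ has the symmetric kernel $k=\frac12(r\partial_r+s\partial_s-1)\Gamma$. Lemma~\ref{lem:bessel} implies
\begin{equation}\label{eq:k-mode}
|\partial_r^i\partial_s^jk(r,s)|\lesssim\kappa^{i+j}\qquad\text{for }r\ne s\text{ in }I_\tau,\ \ i,j\in\{0,1\}.
\end{equation}

\subsection*{A cone multiplier}
Functions of $(\tau,\nu)$ act as multipliers on $\R\times\Sp^{d-1}$, where $\tau$ is dual to $t$. We often use M.~Riesz' theorem that indicator functions of $\tau$-intervals are uniformly bounded multipliers on $L^s$ for $1<s<\infty$. The next lemma is a crude bound of Bochner--Riesz type. Fix a smooth non-decreasing $\beta$ with $\beta=0$ on $(-\infty,1]$ and $\beta=1$ on $[2,\infty)$.

\begin{Lemma}\label{lem:cone}
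Let $2\le q\le\frac{10}3$, $0<\delta\le\frac18$, $r>0$ and $n\in\{0,3\}$. The multiplier $\1_{\{\tau>0\}}\beta\big(\delta^{-1}(1-r\tau/\nu)+n\big)$, taken as $0$ for $\nu=0$, has norm $\lesssim\delta^{-9/20}$ on $L^q(\R\times\Sp^{d-1})$, uniformly in $r$.
\end{Lemma}

\begin{proof}
The norm on $L^2$ is at most $1$. Since $\frac3{10}=\frac{11}{20}\cdot\frac12+\frac9{20}\cdot\frac1{18}$, it suffices to prove the bound $C/\delta$ on $L^{18}$. For $\Psi(y)=\beta(\delta^{-1}(1-y)+n)$ and $y>0$ we have
\[ \Psi(y)=\int_0^\infty c\Psi''(c)(1-y/c)_+\dd c,\qquad\int_0^\infty c|\Psi''(c)|\dd c\lesssim1/\delta. \]
So we only have to bound $\1_{\{\tau>0\}}(1-c\tau/\nu)_+$ on $L^{18}$, uniformly in $c>0$.

Let $j\in\mathbb Z$ be dual to an angle $\phi$. The multipliers $\1_{\{\pm j+s>c\tau\}}$ are bounded on $L^{18}(\R\times\Sp^1)$ uniformly in $c$ and $s$, because the shear $(t,\phi)\mapsto(t,\phi\mp t/c)$ turns them into half-line multipliers in $\tau$. For $d=2$ we have $\nu=|j|$ and $(1-c\tau/\nu)_+=\int_0^1\1_{\{|j|>c\tau/s\}}\dd s$, which gives the claim.

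For $d=3$ we let $\phi$ be the angle about an axis, and average $\1_{\{j+s>c\tau\}}$ over all axes and over $|s|<\frac12$. The average commutes with rotations. By Schur's lemma it acts on harmonics of degree $\ell$ by its normalized trace, which for $\tau>0$ equals
\[ \frac1{2\nu}\sum_{|j|\le\ell}\int_{-1/2}^{1/2}\1_{\{j+s>c\tau\}}\dd s=\tfrac12(1-c\tau/\nu)_+.\qedhere \]
\end{proof}

\section{An observability estimate for rough forces}\label{sec:obs}

Let $O=\R\times\{|x|>1\}$. In the following linear estimate the force is measured only in the norm that the dissipation provides.

\begin{Proposition}\label{prop:obs}
Let $d\in\{2,3\}$ and $2\le q\le p_d+1$. Let $U\in H^1(\R^{1+d})$, $F\in L^{q'}(\R^{1+d})$ and $G\in L^2(\R^{1+d})$ be real and compactly supported in $\R\times B_2$. Assume that $\Box U=F+G$, that $F$ vanishes outside $O$, and that $U_t\in L^q(O)$. Then
\[ \|U_t\|_2^2\lesssim\cN\coloneqq\|U_t\|_{L^2(O)}^2+\|F\|_{q'}\|U_t\|_{L^q(O)}+\|F\|_{q'}^2+\|G\|_2^2, \]
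with a constant depending only on $d$ and $q$.
\end{Proposition}

The proof uses two lemmas at a fixed frequency $\tau\ge\tau_0$. We set $\rho=1+1/\tau$ and measure the Cauchy data of a mode $y$ by
\[ |y|_\rho^2=|y'(\rho)|^2+\kappa^2|y(\rho)|^2. \]
Sums without an index run over all modes. The first lemma bounds a wave in $B_\rho$ by these data and by a quadratic form in the force near the interface.

\begin{Lemma}\label{lem:interior}
Let $w\in H^2(B_\rho)$ and $b,h\in L^2(B_\rho)$ have finitely many non-zero modes. Let $Pw=b+h$ in $B_\rho$ and $b=0$ on $B_{1-1/\tau}$. Then the modes $y$ of $w$ satisfy
\[ \tau^2\|w\|_{L^2(B_\rho)}^2\le4\re(Kb,b)+C\sum|y|_\rho^2+C\|h\|_2^2. \]
\end{Lemma}

\begin{proof}
1) We first remove $h$ by the standard impedance estimate, cf.\ \cite{CF06}. Let $Pz=h$ in $B_\rho$ and $\partial_rz=\ii\tau z$ on $\partial B_\rho$. Green's formula gives $\tau\|z\|_{L^2(\partial B_\rho)}^2\le\|h\|_2\|z\|_2$. With the tangential gradient $\nabla_T$, Rellich's identity reads
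\begin{multline*}
\|\nabla z\|_2^2+\tau^2\|z\|_2^2+\rho\|\nabla_Tz\|_{L^2(\partial B_\rho)}^2\\
=\re\big(h,2x\cdot\nabla z+(d-1)z\big)+2\rho\tau^2\|z\|_{L^2(\partial B_\rho)}^2.
\end{multline*}
So $\tau z$ and $\nabla z$ are bounded by $C\|h\|_2$ both in $L^2(B_\rho)$ and in $L^2(\partial B_\rho)$. As $\kappa\lesssim\tau+\nu$, the squared Cauchy data of the modes of $z$ sum to at most $C\|h\|_2^2$. Replacing $w$ by $w-z$, it remains to show for $h=0$ and a single mode that
\begin{equation}\label{eq:single}
\tau^2\|y\|_{L^2(0,\rho)}^2\le2\re(Kb,b)+C|y|_\rho^2.
\end{equation}

2) Extend $y$ and $b$ by zero. Then $Py=b+\varsigma$ with the distribution $\varsigma=y'(\rho)\delta_\rho+y(\rho)\delta_\rho'$. From \eqref{eq:RK} we get $Kb=\tau^2Ry-K\varsigma$ and $PKb=\tau^2(y-R\varsigma)$. The functions $Kb$, $Ry$ and $K\varsigma$ belong to $H^2_{\rm loc}$, and so they can be paired with $\varsigma$. Green's formula yields
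\begin{align*}
(Kb,b)&=(PKb,y)-(Kb,\varsigma)\\
&=\tau^2\|y\|_2^2-\tau^2(R\varsigma,y)-\tau^2(Ry,\varsigma)+(K\varsigma,\varsigma).
\end{align*}
On $(0,\rho)$ we have $R\varsigma=\frac\ii\tau(y'H-yH')(\rho)J$. Lemma~\ref{lem:bessel} thus gives $\tau\|R\varsigma\|_{L^2(0,\rho)}\lesssim|y|_\rho$, and the same bound holds for $\ol\varsigma$. Since $\Gamma$ is symmetric, the two middle terms are at most $C\tau\|y\|_2|y|_\rho$ in modulus. Finally, $|(K\varsigma,\varsigma)|\lesssim|y|_\rho^2$ by \eqref{eq:k-mode}. Young's inequality implies \eqref{eq:single}.
\end{proof}

Outside $B_\rho$, Rellich's identity will only bound the indefinite quantity $|y'(\rho)|^2-V(\rho)|y(\rho)|^2$. Glancing and evanescent modes therefore need a second multiplier. Let $c_0>0$ be a small absolute constant, and let $\delta_\tau$ be the power of two in $(\frac12c_0\tau^{-2/3},c_0\tau^{-2/3}]$. We call a mode \emph{hyperbolic} if $\tau>(1+\delta_\tau/2)\nu$. In this case $\kappa^2\lesssim-V(\rho)$. For $\nu>0$ and $r\ge1$ we put $\sigma=1-r\tau/\nu$ and
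\[ m(r)=\tau\delta_\tau^{1/2}\beta(\sigma/\delta_\tau+3)+\tau\sum_{\delta_\tau\le\delta\le1/8}\delta^{1/2}\beta(\sigma/\delta), \]
where $\delta$ runs over powers of two. We set $m(r)=m(1)$ for $r<1$, and $m=0$ if $\nu=0$. Note that $0\le m\lesssim\tau$. For fixed $\delta$, the conditions $\delta_\tau=\delta$ and $\delta_\tau\le\delta$ define intervals of $\tau$. Since $\sum_\delta\delta^{1/2-9/20}$ is finite, Lemma~\ref{lem:cone} shows that
\begin{equation}\label{eq:m-Lq}
\1_{\{\tau\ge\tau_0\}}m(r)/\tau\ \text{ is bounded on }L^q(\R\times\Sp^{d-1}),\text{ uniformly in }r\ge1.
\end{equation}

\begin{Lemma}\label{lem:elliptic}
Let $v$ be a mode of a compactly supported $u\in H^1(\R^d)$ with $Pu\in L^{q'}(\R^d)$. There is a constant $C$ such that
\[ W(v)\coloneqq\re\int_0^\infty(Pv)\,m\ol v\dd r+C\tau^2\int_1^\infty|v|^2\dd r \]
is non-negative. If the mode is not hyperbolic, then
\[ \kappa^2(1+\nu/\tau)^{-2}\sup_{1\le r\le1+2/\tau}|v(r)|^2\lesssim W(v). \]
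\end{Lemma}

\begin{proof}
The weight $m$ is non-increasing, so we may assume that $m(1)\ne0$. On its support we have $\sigma\ge-2\delta_\tau$. Hence $\tau\le2\nu$ and $\nu^2-\frac14\ge\tau^2/2$. For $r\ge1$ the definition of $m$ gives
\[ |m''|\lesssim\tau\delta_\tau^{-3/2}\lesssim\tau^2,\qquad m\lesssim\tau(\sigma_++\delta_\tau)^{1/2}, \]
and the last bound can be reversed where $\sigma\ge-\delta_\tau$. Moreover,
\[ V=\tau^2\big((1-\sigma)^{-2}-1\big)-\tfrac14r^{-2}\ge2\tau^2\sigma-1. \]
These facts imply $mV\ge cm^3-C\tau^2$ for $r\ge1$. Integration by parts yields
\begin{align*}
\re\int_0^\infty(Pv)\,m\ol v\dd r&=m(1)\int_0^1\big(|v'|^2+V|v|^2\big)\dd r-\tfrac12m'(1+)|v(1)|^2\\
&\quad+\int_1^\infty\big(m|v'|^2+(mV-\tfrac12m'')|v|^2\big)\dd r.
\end{align*}
The second term on the right is non-negative. On $(0,1)$ we have $V(r)\ge\tau^2(1-r)-5c_0\tau^{4/3}$. Rescaling the inequality $\int_0^1|\psi|^2\dd s\lesssim\int_0^1(|\psi'|^2+s|\psi|^2)\dd s$ to $(1-\tau^{-2/3},1)$, we see that the first term is non-negative too if $c_0$ is small. Therefore
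\[ \int_1^\infty\big(m|v'|^2+m^3|v|^2\big)\dd r\lesssim W(v). \]

Let the mode be non-hyperbolic and $\mu=m(1)$. Then $\sigma(1)\ge-\delta_\tau/2$, and thus $m\approx\mu\gtrsim\tau^{2/3}$ on $[1,1+\delta_\tau/4]$. This interval contains $[1,1+2/\tau]$ and has length $\gtrsim1/\mu$. Sobolev's inequality gives $\mu^2|v|^2\lesssim W(v)$ there. Finally, $\kappa\lesssim\mu$ if $\sigma(1)\le\frac12$, whereas $\kappa\approx\nu$ and $\mu\approx\tau$ otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obs}]
1) We mollify $U$, $F$ and $G$ in time and average them over rotations $Q\in SO(d)$ with the probability densities $c_n(d+\operatorname{tr}Q)^n$. This preserves the hypotheses and does not increase $\cN$. So we may assume that the three functions are smooth in $t$ and have finitely many non-zero modes. A hat denotes the Fourier transform in $t$. As $U$ is real, only $\tau>0$ has to be considered.

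We have $\hat U=\Phi_\tau*(\hat F+\hat G)$, and $\tau\Phi_\tau$ is bounded in $L^2(B_4)$ for $0<\tau\le\tau_0$. The inequalities of Young, Minkowski and Hausdorff--Young give
\begin{equation}\label{eq:low}
\int_0^{\tau_0}\tau^2\|\hat U\|_2^2\dd\tau\lesssim\int_0^{\tau_0}\|\hat F+\hat G\|_{L^1(B_2)}^2\dd\tau\lesssim\|F\|_{q'}^2+\|G\|_2^2.
\end{equation}

2) Fix a real radial $\varphi\in C_c^\infty(B_1)$ whose Fourier transform $\tilde\varphi$ equals $1$ on the unit sphere. For $\tau\ge\tau_0$ let $M$ be the convolution with $\tau^d\varphi(\tau\,\cdot)$, which acts on each mode separately. We put $w=M\hat U$, so that $Pw=M\hat F+M\hat G$. The modes of $\hat U$ and $w$ are called $v$ and $y$. Because of
\[ \Big|\frac{1-\tilde\varphi(\xi/\tau)}{|\xi|^2-\tau^2}\Big|\lesssim\frac1{|\xi|^2+\tau^2} \]
and $H^1(\R^{1+d})\hookrightarrow L^q(\R^{1+d})$, we obtain
\begin{equation}\label{eq:mollify}
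\int_{\tau_0}^\infty\tau^2\|\hat U-w\|_2^2\dd\tau\lesssim\|F+G\|_{H^{-1}(\R^{1+d})}^2\lesssim\cN.
\end{equation}

3) We have $(|y'|^2-V|y|^2)'=-2\re(Py\,\ol{y'})-V'|y|^2$, and $V'\le1$ for $r\ge1$. Integrating over $(\rho,\infty)$ and summing, we infer
\begin{multline*}
\sum\big(|y'|^2-V|y|^2\big)(\rho)\\
\le\int_{|x|>\rho}\Big(2\re\Big[(M\hat F+M\hat G)\big(\partial_r+\tfrac{d-1}{2r}\big)\ol w\Big]+|w|^2\Big)\dd x.
\end{multline*}
For $|x|>\rho$ the function $w$ only involves the values of $\hat U$ on $\{|x|>1\}$. There, up to constant factors, $\nabla w$ and $w$ arise from $\1_OU_t$ through the symbols $\tau^{-1}\xi\tilde\varphi(\xi/\tau)$ and $\tau^{-1}\tilde\varphi(\xi/\tau)$. Restricted to $\tau\ge\tau_0$, these symbols and $\tilde\varphi(\xi/\tau)$ are multipliers on $L^s(\R^{1+d})$ for $1<s<\infty$, by the theorems of Mikhlin and Riesz, see \cite{St70}. For fixed $x$, the condition $|x|>\rho$ defines an interval of $\tau$. Plancherel's theorem in $t$ and H\"older's inequality thus lead to
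\begin{equation}\label{eq:rellich}
\int_{\tau_0}^\infty\sum\big(|y'|^2-V|y|^2\big)(\rho)\dd\tau\le C\cN.
\end{equation}

4) For any $u$, the Cauchy--Schwarz inequality and Fubini's theorem give
\[ \|Mu\|_{L^2(\partial B_\rho)}^2+\tau^{-2}\|\nabla Mu\|_{L^2(\partial B_\rho)}^2\lesssim\tau\int_{1<|x|<1+2/\tau}|u|^2\dd x. \]
Applied to a single mode, this shows $(1+\nu/\tau)|y(\rho)|\lesssim\sup_{[1,1+2/\tau]}|v|$. Hence $\kappa^2|y(\rho)|^2\lesssim W(v)$ for non-hyperbolic modes by Lemma~\ref{lem:elliptic}. Recall that $\kappa^2\lesssim-V(\rho)$ for the other modes and that $W(v)\ge0$. So there are constants $C_1,C_2>0$ with
\[ |y|_\rho^2\le C_1\big(|y'|^2-V|y|^2\big)(\rho)+C_2W(v) \]
for every mode. We sum and integrate in $\tau$. As $F$ vanishes outside $O$, its contribution to the $W$-term is at most $C\|F\|_{q'}\|U_t\|_{L^q(O)}$ by \eqref{eq:m-Lq}. For $G$ we use $m\lesssim\tau$. Together with \eqref{eq:rellich} we arrive at
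\begin{equation}\label{eq:cauchy}
\int_{\tau_0}^\infty\sum|y|_\rho^2\dd\tau\lesssim\cN+\|G\|_2\|U_t\|_2.
\end{equation}

5) It remains to treat $b=\1_{B_\rho}M\hat F$, which vanishes unless $\big||x|-1\big|\le1/\tau$. For a power of two $\lambda\ge\tau_0$, let $\Sigma_\lambda=\{x:||x|-1|\le1/\lambda\}$. Let $T_\lambda$ be the operator on $\R^{1+d}$ with the symbol $\1_{[\lambda,2\lambda)}(\tau)\1_{\Sigma_\lambda}K\1_{\Sigma_\lambda}$. Estimates \eqref{eq:k-mode} and \eqref{eq:K-sup} imply
\[ \|T_\lambda\|_{L^2\to L^2}\lesssim\lambda^{-1},\qquad\|T_\lambda\|_{L^1\to L^\infty}\lesssim\lambda^{(d+1)/2}, \]
respectively. We interpolate as in the Stein--Tomas argument and obtain
\[ \|T_\lambda\|_{L^{q'}\to L^q}\lesssim\lambda^{\frac{d+1}2(1-\frac2q)-\frac2q}\le1, \]
where the last inequality is equivalent to $q\le p_d+1$. Let $F_\lambda$ and $b_\lambda$ be the inverse Fourier transforms of $\1_{[\lambda,2\lambda)}\hat F$ and $\1_{[\lambda,2\lambda)}b$. As in step~3) we have $\|b_\lambda\|_{q'}\lesssim\|F_\lambda\|_{q'}$. Since $q'\le2$, Minkowski's inequality and the Littlewood--Paley theorem in $t$ yield
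\begin{equation}\label{eq:layer}
\Big|\int_{\tau_0}^\infty(Kb,b)\dd\tau\Big|\lesssim\sum_\lambda\|F_\lambda\|_{q'}^2\le\Big\|\Big(\sum_\lambda|F_\lambda|^2\Big)^{1/2}\Big\|_{q'}^2\lesssim\|F\|_{q'}^2.
\end{equation}

6) We apply Lemma~\ref{lem:interior} with $h=M\hat G$ and integrate over $\tau\ge\tau_0$. By \eqref{eq:low}, \eqref{eq:mollify}, \eqref{eq:cauchy} and \eqref{eq:layer} we get $\|U_t\|_2^2\lesssim\cN+\|G\|_2\|U_t\|_2$. Young's inequality completes the proof.
\end{proof}

\section{Uniform decay}\label{sec:decay}

Our first main result covers all finite energy solutions and includes the endpoint.

\begin{Theorem}\label{thm:decay}
Let $d\in\{2,3\}$. Assume \textup{(H)}, \eqref{eq:interface} for a ball $\Omega_0$, and \eqref{eq:growth} with $1\le p\le p_d$. Then \eqref{eq:wave} is uniformly stable. Suppose in addition that $s^r\lesssim g(s)\lesssim s$ on $[0,1]$ for some $r\ge1$. Then for each $E>0$ there are $C,c>0$ such that all solutions with $\cE(0)\le E$ satisfy
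\[ \cE(t)\le C(1+t)^{-\frac2{r-1}}\quad\text{if }r>1,\qquad\cE(t)\le C\e^{-ct}\cE(0)\quad\text{if }r=1. \]
\end{Theorem}

The theorem will follow by iterating the next inequality. We remove lower-order terms with the elliptic multiplier of \cite{CR93}. Localized versions of it appear in \cite{Ma99} and, for the Maxwell system, in the proof of Proposition~3.2 of \cite{NS26}.

\begin{Proposition}\label{prop:decay}
Under the hypotheses of the first part of Theorem~\ref{thm:decay} there is a time $T>0$ such that all strong solutions fulfill
\[ \cE(0)\lesssim\Lambda\coloneqq\cD+\|u_t\|_{L^2(\omega_T)}^2+\|f_1\|_{L^{q'}(\omega_T)}^2+\|f_2\|_{L^2(\omega_T)}^2. \]
\end{Proposition}

\begin{proof}
After a translation and a dilation we have $\Omega_0=B_1$. Let $T\ge1$ and $\zeta(t)=\zeta_0(t/T)$, where $\zeta_0\in C_c^\infty(0,1)$ equals $1$ on $[\frac14,\frac34]$. We call a term \emph{admissible} if its modulus is at most $C\cE(0)+C_T\Lambda$ with $C$ independent of $T$. Testing \eqref{eq:wave} with $\zeta^2\psi$, we find
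\begin{equation}\label{eq:test}
\iint\zeta^2\nabla u\cdot\nabla\psi=\iint\zeta^2u_t\psi_t+\iint\big(2\zeta\zeta'u_t\psi-\zeta^2f\psi\big).
\end{equation}
If $\|\psi(t)\|_{H^1_0}^2\lesssim\cE(0)$, the last integral is admissible, because $\|\zeta'\|_1\lesssim1$ and $H_0^1(\Omega)\hookrightarrow L^q(\Omega)$.

1) Let $\psi(t)\in H^1_0(\Omega)$ solve $-\Delta\psi=\1_\omega u$. Then $\|\psi_t\|_2\lesssim\|u_t\|_{L^2(\omega)}$, and \eqref{eq:test} shows that $\|\zeta u\|_{L^2(\omega_T)}^2$ is admissible. Next take $\chi\in C_c^\infty(\Omega\cap B_2)$ equal to $1$ near $\ol{B_1}$, and $\chi_1\in C_c^\infty(\omega)$ equal to $1$ near $\supp\nabla\chi$. For $\psi=\chi_1^2u$ we have $|\nabla(\chi_1u)|^2=\nabla u\cdot\nabla\psi+|\nabla\chi_1|^2u^2$. Hence $\|\zeta\nabla(\chi_1u)\|_2^2$ is admissible as well.

2) The function $U=\zeta\chi u$ solves $\Box U=F+G$ with
\[ F=-\zeta\chi f_1,\qquad G=-\zeta\chi f_2+\chi(2\zeta'u_t+\zeta''u)-\zeta(2\nabla\chi\cdot\nabla u+u\Delta\chi). \]
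By step~1), the terms $\|G\|_2^2$, $\|F\|_{q'}^2$ and $\|U_t\|_{L^2(O)}^2$ are admissible. Furthermore, $\|U_t\|_{L^q(O)}\lesssim\|u_t\|_{L^q(\omega_T)}+\cE(0)^{1/2}$, and \eqref{eq:diss} implies
\[ \|F\|_{q'}\|u_t\|_{L^q(\omega_T)}\lesssim\|f_1\|_{L^{q'}(\omega_T)}^{q'}+\|u_t\|_{L^q(\omega_T)}^q\lesssim\cD+\|u_t\|_{L^2(\omega_T)}^2. \]
Proposition~\ref{prop:obs} now shows that $\|U_t\|_2^2$ is admissible. The same is then true for $\|\zeta u_t\|_2^2$.

3) By \eqref{eq:test} with $\psi=u$, also $\|\zeta\nabla u\|_2^2$ is admissible. From \eqref{eq:energy} we deduce
\[ \tfrac T2\big(\cE(0)-2\cD\big)\le\int_0^T\zeta^2\cE\dd t\le C\cE(0)+C_T\Lambda. \]
It remains to fix $T>2C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
By density it suffices to treat strong solutions with $\cE(0)\le E$. Put $\cE_n=\cE(nT)$. Since $q'\le2$, estimate \eqref{eq:diss} gives $\|f_1\|_{q'}^2\lesssim\cD^{2/q'}\le C_E\cD$. For $0<\eta<1$ we split $\omega_T$ according to whether $|u_t|\le\eta$ or not. Proposition~\ref{prop:decay}, applied on $[nT,(n+1)T]$, then yields
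\begin{equation}\label{eq:iterate}
\cE_n\le C\big(\eta^2+g(\eta)^2\big)+C_{\eta,E}(\cE_n-\cE_{n+1}).
\end{equation}
Summation gives $\cE_n\le C(\eta^2+g(\eta)^2)+C_{\eta,E}E/n$, which proves uniform stability.

Under the additional hypothesis, H\"older's inequality on $\{|u_t|\le1\}$ shows $\Lambda\le C_E\cD^{2/(r+1)}$. Hence $\cE_n^{(r+1)/2}\le C_E(\cE_n-\cE_{n+1})$. For $r=1$ the sequence decays geometrically. For $r>1$ the numbers $\cE_n^{-(r-1)/2}$ increase by at least a fixed positive amount in each step.
\end{proof}

\section{Slow decay}\label{sec:slow}

Our second main result describes three obstructions to uniform stability. It holds in every dimension $d\ge2$.

\begin{Theorem}\label{thm:slow}
Let \textup{(H)} hold.
\begin{enumerate}
\item[a)] Let $\limsup_{s\to\infty}g(s)/s=\infty$, let $a$ vanish on an open ball $B\subseteq\Omega$, and let $\varepsilon>0$. Then there is $b\in C_c(B)$ with $0\le b\le\varepsilon$ such that \eqref{eq:wave} with the coefficient $a+b$ has arbitrarily slow decay. If \eqref{eq:growth} holds and $0<\alpha<(d-1)(p-1)/4$, one can achieve $\|b\|_{C^\alpha}\le\varepsilon$.
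\item[b)] If $\liminf_{s\to\infty}g(s)/s=0$, then \eqref{eq:wave} has arbitrarily slow decay.
\item[c)] If \eqref{eq:interface} and \eqref{eq:growth} hold with $p>p_d$, then \eqref{eq:wave} has arbitrarily slow decay.
\end{enumerate}
\end{Theorem}

We do not approximate solutions of \eqref{eq:wave}. Instead we use linear functionals which all solutions almost conserve. For a function $z$ we write $Z(t)=(z(t),z_t(t))$.

\begin{Lemma}\label{lem:criterion}
Suppose that for each $T>0$ there are real $z_n\in W^{2,\infty}((0,T)\times\Omega)$ vanishing on $\partial\Omega$ and numbers $\varepsilon_n\to0$ with the following properties. We have $\inf_n\|Z_n(0)\|_X>0$ and $\|Z_n(T)\|_X\le2\|Z_n(0)\|_X$, and all strong solutions satisfy
\begin{equation}\label{eq:almost}
\Big|\int_0^T\!\!\int_\Omega\big(u_t\,\Box z_n-f\,\partial_tz_n\big)\dd x\dd t\Big|\le\varepsilon_n(1+\cE(0)).
\end{equation}
Then \eqref{eq:wave} has arbitrarily slow decay.
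\end{Lemma}

\begin{proof}
For the initial value $y$, the integral in \eqref{eq:almost} equals $(S(T)y,Z_n(T))_X-(y,Z_n(0))_X$. By density, this difference is bounded by $\varepsilon_n(1+\|y\|_X^2)$ for all $y\in X$. Given $y\in X$ and $r>0$, let $y_n=y\pm rZ_n(0)/\|Z_n(0)\|_X$. We choose the sign so that $|(y_n,Z_n(0))_X|\ge r\|Z_n(0)\|_X$. Then $\liminf_n\|S(T)y_n\|_X\ge r/2$. So on each closed ball of radius $r$ the supremum of $\|S(T)\cdot\|_X$ is at least $r/2$, for every $T$. If $\gamma(t)\to0$, the closed sets
\[ \{y\in X:\|S(t)y\|_X\le k\gamma(t)\text{ for all }t\ge k\},\qquad k\in\mathbb N, \]
therefore have empty interior. The complement of their union is residual.
\end{proof}

For parts b) and c) we need pulses that stay concentrated under reflections.

\begin{Lemma}\label{lem:pulse}
Let $D\subseteq\R^d$ be a bounded $C^\infty$-domain and $T>0$. For large $\lambda$ put $A=\lambda^{(d+1)/4}$. There are real $z\in C^\infty([0,T]\times\ol D)$ vanishing on $\partial D$ such that $\|z_t(0)\|_2\gtrsim1$, $\|\Box z\|_2\to0$ as $\lambda\to\infty$, and
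\[ \|\nabla_{t,x}^kz\|_{L^s((0,T)\times D)}+\|\nabla_{t,x}^kz\|_{L^s((0,T)\times\partial D)}\lesssim\lambda^{k-1}A^{1-2/s} \]
for $0\le k\le3$ and $1\le s\le\infty$. The constants may depend on $T$.
\end{Lemma}

\begin{proof}
Almost every unit speed billiard trajectory starting in $D$ has finitely many reflections in bounded time, all of them transversal, see Section~6.1 of \cite{CFS}. We fix such a trajectory and denote its slightly prolonged segments by $x_j(t)$. Let $N$ be large. The construction of reflected Gaussian beams in \cite{Ra82}, see also Chapter~2 of \cite{KKL}, provides a finite sum
\[ v_\tau=\sum_j\sum_{l\ge0}\tau^{-l}c_{jl}\,\e^{\ii\tau\phi_j} \]
with the following properties. The smooth functions $\phi_j$ and $c_{jl}$ do not depend on $\tau$, and $c_{jl}$ is supported in a small space-time neighborhood of the $j$-th segment. There $\im\phi_j\approx|x-x_j(t)|^2$. On the segment we have $\phi_j=0$ and $\nabla_{t,x}\phi_j=(-1,x_j')$. At $t=0$ only the terms with $j=0$ are present, and $c_{00}(0,x_0(0))=\ii$. Finally, $\Box v_\tau$ and $v_\tau|_{\partial D}$ are $O(\tau^{-N})$ in $C^N$ for $0\le t\le T$.

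Subtracting an extension of the boundary values of size $O(\tau^{-N})$, we arrange that $v_\tau=0$ on $\partial D$. For a non-zero $0\le\chi\in C_c^\infty(1,2)$ we put
\[ z=A\lambda^{-1}\re\int_1^2\chi(s)v_{\lambda s}\dd s. \]
Then $\|\Box z\|_2\to0$. Integration by parts in $s$ gives
\[ |\nabla_{t,x}^kz|\lesssim A\lambda^{k-1}\Big(\lambda^{-N}+\sum_j(1+\lambda|\phi_j|)^{-N}\Big), \]
where the $j$-th term only occurs near the $j$-th segment. Let $y_1=\re\phi_j$, and let $y'$ be the component of $x-x_j(t)$ orthogonal to $x_j'$. Near the segment these are coordinates on each time slice. By transversality they are also coordinates on $\R\times\partial D$ near the reflection points. We have $|\phi_j|\approx|y_1|+|y'|^2$ and
\[ \int_{\R^d}(1+\lambda|y_1|+\lambda|y'|^2)^{-N}\dd y\lesssim\lambda^{-(d+1)/2}=A^{-2}. \]
This proves the upper bounds. Moreover, $z_t(0)\gtrsim A$ where $|y_1|+|y'|^2\le c/\lambda$ for a small $c>0$, and this set has measure $\gtrsim A^{-2}$.
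\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
In each case we check the hypotheses of Lemma~\ref{lem:criterion}, discarding finitely many indices if necessary.

a) 1) Write $x=(x_1,x')$. Choose an open interval $I$ and a ball $B'\subseteq\R^{d-1}$ with $\ol{I\times B'}\subseteq B$, as well as disjoint balls in $B'$ with centers $x_n'$ and radii $r_n\le1$. For $n\ge4$ let $\theta=1/n$. For a level $L\ge1$ we define
\begin{equation}\label{eq:parameters}
\mu=\frac L{\theta^2g(L)},\qquad A=\theta^{-1/2}L,\qquad w=A^{-\frac2{d-1}},\qquad\lambda=\theta^{-1}w^{-2}.
\end{equation}
By the assumption on $g$ we can fix $L=L_n$ such that $\mu\le2^{-n}\varepsilon$ and $w<r_n$.

Take real $\psi_1\in C_c^\infty(I)$ and $\psi_2\in C_c^\infty(\{|x'|<1\})$ of norm one in $L^2$. Let $\chi_1$ and $\chi_2$ be cut-offs in the same two sets which equal $1$ on $\supp\psi_1$ and $\supp\psi_2$. Let $\chi\in C_c^\infty(-2,2)$ be even and equal to $1$ on $[-1,1]$. All cut-offs take values in $[0,1]$. We set
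\begin{align*}
\psi(x)&=A\psi_1(x_1)\psi_2\big(\tfrac{x'-x_n'}w\big),\\
b_n(x)&=\mu\chi_1(x_1)\chi_2\big(\tfrac{x'-x_n'}w\big)\chi\big(\theta^{-1}\sin\lambda x_1\big),
\end{align*}
and $b=\sum_nb_n$. Then $\|\psi\|_2=1$, $b\in C_c(B)$ and $0\le b\le\varepsilon$. On $\supp\psi$ the coefficient $a+b$ equals $b_n$. The support of $b_n$ has measure $\lesssim\theta w^{d-1}=\theta^2L^{-2}$, whence
\begin{equation}\label{eq:cost}
Lg(L)\int_\Omega b_n\dd x\lesssim1.
\end{equation}
Under \eqref{eq:growth} we have $\|b_n\|_{C^\alpha}\lesssim\mu(\lambda/\theta)^\alpha\le C_nL^{1-p+4\alpha/(d-1)}$. For $\alpha<(d-1)(p-1)/4$ we can thus also require $\|b_n\|_{C^\alpha}\le2^{-n}\varepsilon$ when fixing $L_n$.

2) Let $\varrho(y)=c_\theta\theta^{-1}\chi(2\theta^{-1}\sin y)\cos y$, where $c_\theta\approx1$ is determined by $\int_0^{2\pi}\varrho(y)\cos y\dd y=2\pi$. Then $\varrho-2\cos$ is orthogonal to $\sin$ and $\cos$ on $(0,2\pi)$, and it is bounded in $L^1(0,2\pi)$. Hence
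\[ \Theta(y)=\int_0^y\sin(y-s)\big(\varrho(s)-2\cos s\big)\dd s \]
is periodic, solves $\Theta''+\Theta=\varrho-2\cos$, and is bounded in $C^1$ uniformly in $n$. We define
\[ z_n=\lambda^{-1}\cos(\lambda t)\big(\psi\sin(\lambda x_1)+\lambda^{-1}\partial_1\psi\,\Theta(\lambda x_1)\big). \]
Since $\lambda w\to\infty$, we have $\|Z_n(t)\|_X^2\to\frac12$ uniformly in $t$. A direct computation gives $\Box z_n=F_n+G_n$ with
\begin{align*}
F_n&=-\cos(\lambda t)\,\partial_1\psi\,\varrho(\lambda x_1),\\
G_n&=-\lambda^{-1}\cos(\lambda t)\big(\Delta\psi\sin(\lambda x_1)+2\partial_1^2\psi\,\Theta'(\lambda x_1)+\lambda^{-1}\Delta\partial_1\psi\,\Theta(\lambda x_1)\big).
\end{align*}
Here $\|G_n(t)\|_2\lesssim\lambda^{-1}w^{-2}=\theta$.

3) On $\supp F_n$ we have $b_n=\mu$, and on $\supp b_n$ we have $|\sin\lambda x_1|\le2\theta$. So \eqref{eq:parameters} and $1/\lambda\le\theta$ imply
\[ |F_n|\lesssim\frac A{\theta\mu}\,b_n=\theta^{1/2}g(L)b_n,\qquad b_n|\partial_tz_n|\lesssim\theta Ab_n=\theta^{1/2}Lb_n. \]
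The monotonicity of $g$ gives $sg(L)+Lg(s)\le sg(s)+Lg(L)$ for $s\ge0$. With $s=|u_t|$ and $f=(a+b)g(u_t)$ we infer
\[ |u_tF_n|+|f\,\partial_tz_n|\lesssim\theta^{1/2}\big(fu_t+Lg(L)b_n\big). \]
By \eqref{eq:energy} and \eqref{eq:cost}, the left side of \eqref{eq:almost} is at most $C\theta^{1/2}(\cE(0)+T)+C\theta T\cE(0)^{1/2}$, as required.

b) Take $L\to\infty$ along a sequence with $\eta\coloneqq(g(L)/L)^{1/2}\to0$. We use Lemma~\ref{lem:pulse} on $\Omega$ with $A=\eta L=(Lg(L))^{1/2}\to\infty$. The energy estimate for $z$ gives $\|Z(T)\|_X\le\|Z(0)\|_X+o(1)$. Separating the sets $\{|u_t|>L\}$ and $\{|u_t|\le L\}$, we obtain
\[ \int_0^T\!\!\int_\Omega|fz_t|\dd x\dd t\lesssim L^{-1}\|z_t\|_\infty\cD+g(L)\|z_t\|_1\lesssim\eta(\cE(0)+1). \]
As $\|\Box z\|_2\to0$, estimate \eqref{eq:almost} follows.

c) We apply Lemma~\ref{lem:pulse} on $\Omega_0$ and let $h$ be the outer normal derivative of $z$ on $\partial\Omega_0$. The condition $p>p_d$ means that $\eta\coloneqq(\lambda A^{1-p})^{1/2}\to0$ as $\lambda\to\infty$. Put $\delta=\eta/\lambda$, so that $\delta A^{p-1}=1/\eta$. Points of $\omega$ near the interface are described by their nearest point $y\in\partial\Omega_0$ and their distance $r$ to it. With $\chi$ from part a), we extend $z$ to $\omega$ by
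\[ z(t,y,r)=h(t,y)\,r\chi(r/\delta). \]
The Cauchy data match at the interface, and so $z\in W^{2,\infty}((0,T)\times\Omega)$. Since $\delta\le1/\lambda$, the boundary estimates of Lemma~\ref{lem:pulse} yield
\begin{align*}
\|\Box z\|_{L^{q'}(\omega_T)}&\lesssim\delta^{\frac1{q'}-1}A^{1-\frac2{q'}}=(\delta A^{p-1})^{-\frac1q}=\eta^{\frac1q},\\
\|z_t\|_{L^q(\omega_T)}&\lesssim\lambda\delta^{1+\frac1q}A^{1-\frac2q}=\eta(\delta A^{p-1})^{\frac1q}=\eta^{\frac1{q'}}.
\end{align*}
By \eqref{eq:diss}, the norms $\|u_t\|_{L^q(\omega_T)}$ and $\|f\|_{L^{q'}(\omega_T)}$ are at most $C_T(1+\cE(0))$. On $\Omega_0$ we have $f=0$ and $\|\Box z\|_2\to0$. H\"older's inequality now gives \eqref{eq:almost}.

Finally, Sobolev's inequality in $t$ shows $\|h(t)\|_2^2\lesssim\lambda$ and $\|\nabla_{t,y}h(t)\|_2^2\lesssim\lambda^3$. The energy of $z(t)$ in $\omega$ is thus at most $C(\delta\lambda+\delta^3\lambda^3)\to0$. Together with the energy estimate on $\Omega_0$, this gives $\|Z(T)\|_X\le\|Z(0)\|_X+o(1)$.
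\end{proof}

The two theorems combine to the announced characterizations.

\begin{Corollary}\label{cor:main}
Let \textup{(H)} hold.
\begin{enumerate}
\item[a)] Problem \eqref{eq:wave} is uniformly stable for every coefficient $a$ satisfying \eqref{eq:collar} if and only if $g(s)\approx s$ for $s\ge1$. The same is true if only continuous $a$ are admitted.
\item[b)] Let $d\in\{2,3\}$, and assume \eqref{eq:interface} for a ball $\Omega_0$ and \eqref{eq:growth}. Then \eqref{eq:wave} is uniformly stable if and only if $p\le\frac{d+5}{d+1}$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Part b) follows from Theorems~\ref{thm:decay} and \ref{thm:slow}\,c). For necessity in a), we apply Theorem~\ref{thm:slow}\,a) or b) to a continuous $a$ which satisfies \eqref{eq:collar} and vanishes on a ball.

Sufficiency in a) is known, and we recall the argument of \cite{Ha89}. Let $u^0$ be the undamped wave with the same data as a strong solution $u$. For large $T$, observability from a collar gives $\cE(0)\lesssim\int_0^T\!\int_\Omega a|u^0_t|^2$, see Chapter~VII of \cite{Li88}. Duhamel's formula for $u-u^0$ then yields $\cE(0)\lesssim\int_0^T\!\int_\Omega(au_t^2+f^2)$. Since $g$ grows linearly, this implies \eqref{eq:iterate} and hence uniform stability.
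\end{proof}

\begin{Remark}
For superlinear laws, uniform stability is not monotone in the coefficient. Let $d=3$, $g(s)=|s|s$, $\ol{B_1}\subseteq\Omega$ and $a=\1_{\Omega\setminus B_1}$. By Theorem~\ref{thm:decay} the energy of every solution is $O(t^{-2})$. By Theorem~\ref{thm:slow}\,a), adding a suitable $b\ge0$ of arbitrarily small $C^\alpha$-norm, for any given $\alpha<\frac12$, destroys every rate of decay.
\end{Remark}

\end{document}
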